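\documentclass[notitlepage,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\begin{document}

\title[Large open Brownian queueing networks]{Large open Brownian queueing networks:\\ Exponential tail bounds uniform in the network size}
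\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stationary open Brownian networks of single-server stations with feedback, splitting and assembly. They include the Harrison--Reiman model of a generalized Jackson network and Brownian fork--join networks on arbitrary acyclic graphs. We prove an exponential tail bound of Kingman's type for the queue at each server, with a rate and a prefactor that depend neither on the number of servers nor on the lengths of the routes. No product form is assumed. In a feedforward network whose stations have a common load $\rho$ and bounded variability, every queue is therefore of order at most $1/(1-\rho)$, and the longest of $n$ queues is of order at most $(\log n)/(1-\rho)$. Both orders are optimal. Arbitrary feedback costs at most a factor polylogarithmic in the mean number of visits to the server. We also prove a dimension-free concentration inequality for the stationary idleness of each server. The proofs rest on a dual formula for the Skorokhod regulator. It shows that from any initial state the expected idleness is, up to a linear term, convex in the square root of time. With Gaussian concentration, this transfers the law of large numbers from long time windows to short ones at a summable loss.
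\end{abstract}

\keywords{Reflected Brownian motion, generalized Jackson network, fork--join network, Kingman's bound, Skorokhod problem, dimension-free concentration}

\maketitle

\section{Introduction}

Kingman's inequality \cite{Kingman} bounds the tail of a stationary single-server queue by an exponential function. In heavy traffic, its rate is proportional to the spare capacity divided by the variability of the primitives. Networks of such queues in heavy traffic are modeled by reflected Brownian motions (RBMs) in an orthant \cite{HR,Reiman,HW,Nguyen}. Under a skew symmetry condition on the covariance and the routing, the stationary queues are independent and exponentially distributed \cite{HW}. Each station then obeys Kingman's bound, however large the network is.

Skew symmetry typically fails once the stations differ in their variability. The input to a station then depends on everything upstream, and variability is known to be transmitted across many stations \cite{SureshWhitt}. This raises a basic question. \emph{If loads and variability are held fixed, does each queue have an exponential tail uniformly in the size of the network, or can burstiness build up along long routes?} The usual approach bounds a queue by its workload, that is, by the total content of the network that has yet to pass through it. This cannot answer the question. In a line of identical stations, the mean workload of the $k$th station is proportional to $k$.

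In this paper we show that burstiness does not build up. For the Brownian model of a generalized Jackson network with common load $\rho$ and squared coefficients of variation at most $\sigma^2$, where $\sigma\ge1$, we obtain
\begin{equation}\label{eq:intro}
\PP(Z_v>x)\le C\exp\Big(-\frac{c(1-\rho)x}{\sigma^2 g_v}\Big),\qquad x\ge0 .
\end{equation}
Here $c,C$ are absolute constants, and $g_v$ is the mean number of visits to station $v$ by a job that starts there. In particular $g_v=1$ in every feedforward network. A second bound replaces $g_v$ by a power of its logarithm. The general results allow unequal loads and degenerate covariances. They also allow servers that assemble material from several buffers, and so they cover fork--join networks.

The proof does not pass from station to station, and it does not use a Lyapunov function. We fix one server and compare its idleness over time windows of different lengths. Duality expresses the cumulative idleness as a supremum of affine functionals of the Brownian input. This has two consequences. First, given the initial state, the idleness has Gaussian concentration with a dimension-free variance. Second, the family of functionals is invariant under dilation of time, so the conditional mean of the idleness, after adding a linear term, is convex in $\sqrt t$ (Proposition \ref{prop:convex}). Hence, whatever the initial state, the idle rate is unlikely to drop sharply between two adjacent windows. Over very long windows this rate is given by the traffic equations. We halve the window repeatedly and show that the errors are summable (Theorem \ref{thm:idle}). The queue bound follows by applying this to the flow that feeds the server (Theorem \ref{thm:tail}).

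Strong feedback makes the variance in this argument large. In that case we use a dichotomy. Either the functionals with large variance do not affect the supremum, or one of them gives a direct bound on the queue (Theorem \ref{thm:feedback}).

\subsection{Literature Review}
For a fixed network, exponential tails of the stationary law are proved in \cite{BL,Sarantsev} for RBMs and in \cite{GZ} for generalized Jackson networks, with constants that depend on the whole network. Exact decay rates in two dimensions are given in \cite{DM}.

The closest results concern the dependence of RBMs on the dimension. Blanchet and Chen \cite{BC} control the stationary marginals uniformly under the assumption that the powers of the routing matrix decay geometrically at a uniform rate, which excludes long routes. Banerjee and Budhiraja \cite{BB} and Banerjee and Brown \cite{BBr} study convergence to stationarity in settings that allow long routes. The stationary tail estimates in \cite{BBr} are for workloads, and their scale grows with the number of upstream stations. In stochastic network calculus, output bounds are propagated from node to node and deteriorate with the number of hops \cite{YS,CBL}. Acyclic fork--join networks and their Brownian limits are studied in \cite{BMT,Nguyen}. We are not aware of a tail bound for individual queues in these models that is uniform in the depth of the network and allows general variability.

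Several ingredients of our proof have precedents. The fixed-point construction of the regulator is due to Harrison and Reiman \cite{HR}, and its least-element property is developed in \cite{CM}. For a line of queues, our dual formula is the last-passage formula used in \cite{GW}. Concentration for reflected diffusions over a finite horizon is studied in \cite{PS}. The idea of deriving a one-sided bound on a time derivative from scaling comes from nonlinear diffusion equations \cite{AB,BCr}. For spatially homogeneous planar growth models, fluctuation bounds finer than those of Theorem \ref{thm:idle} have recently been reported; see, e.g., \cite{ULPP}. The networks below have no spatial homogeneity.

\subsection{Organization of the Paper}
Section \ref{sec:model} defines the model and states the results. Section \ref{sec:dual} gives the dual formula for the regulator and its consequences. Section \ref{sec:proofs} proves the tail bounds. Appendix \ref{sec:app} contains two standard supporting arguments.

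\subsection{Definitions and Notation}
Inequalities between vectors are coordinatewise, $e_i$ is a unit coordinate vector, and $x\cdot y$ is the Euclidean inner product. We write $a\wedge b=\min(a,b)$ and $[a]^+=\max(a,0)$. The letters $c,C$ denote positive \emph{absolute} constants, which may change from line to line. The \emph{rate} of a function $U$ on an interval $[t,t']$ is $(U(t')-U(t))/(t'-t)$.

\section{Model and Main Results}\label{sec:model}

\subsection{Open Brownian Network Model}
There are $n$ servers and a finite set $\cB$ of buffers, partitioned into nonempty sets $\cB_1,\dots,\cB_n$. One unit of work at server $i$ removes one unit from each buffer in $\cB_i$ and delivers $P_{ib}\ge0$ units to buffer $b$. Define the $\cB\times n$ matrix
\[
R_{bi}=\mathbf 1_{\{b\in\cB_i\}}-P_{ib}.
\]

\begin{assumption}\label{as:open}
The network is open: there is a vector $\zeta>0$ with $R\zeta>0$.
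\end{assumption}

\begin{definition}\label{def:SP}
Let $z\in\RR_+^{\cB}$, and let $X:\RR_+\to\RR^{\cB}$ be continuous with $X(0)=0$. A pair $(Z,Y)$ solves the Skorokhod problem for $(z,X)$ if
\begin{equation}\label{eq:SP}
Z(t)=z+X(t)+RY(t)\ge0,\qquad t\ge0,
\end{equation}
where each $Y_i$ is continuous and nondecreasing, $Y_i(0)=0$, and $Y_i$ increases only when
\[
Q_i(t):=\min_{b\in\cB_i}Z_b(t)
\]
equals zero.
\end{definition}

Thus $Q_i$ is the queue of work ready for server $i$, and $Y_i$ is the capacity that it has lost through idleness. With one buffer per server we have $Q=Z$ and $R=I-P^T$, which is the problem of \cite{HR}. Under Assumption \ref{as:open} there is a unique solution (Lemma \ref{lem:wellposed}). The Brownian network is obtained by taking
\begin{equation}\label{eq:X}
X(t)=W(t)-R\delta\,t,
\end{equation}
where $W$ is a driftless Brownian motion with covariance matrix $\Gamma$, possibly singular, and $\delta\in\RR^n$ is the vector of spare capacities.

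\begin{assumption}\label{as:stat}
We have $\delta>0$, and the Markov process $Z$ is started from a stationary distribution.
\end{assumption}

We extend the stationary process to all $t\in\RR$, with $Y(0)=0$ and $W(0)=0$. For each $t_0$, the pair $(Z(t_0+\cdot),Y(t_0+\cdot)-Y(t_0))$ then solves the Skorokhod problem from $Z(t_0)$. It is driven by $W(t_0+\cdot)-W(t_0)$, which is independent of the past.

\subsection{Parameters of a Server}
For $w\in\RR_+^n$ let
\[
\cA_w=\{\psi\in\RR_+^{\cB}:R^T\psi\le w\}.
\]
This convex set contains $0$. It is compact because $\psi\cdot R\zeta\le w\cdot\zeta$ on it. For a server $v$, write $\cA_v=\cA_{e_v}$ and $|\psi|_v=\sum_{b\in\cB_v}\psi_b$. Note that $e_b\in\cA_v$ for $b\in\cB_v$.

\begin{definition}\label{def:par}
Positive numbers $(g,\gamma,\kappa)$ are \emph{parameters for server $v$} if, for all $\psi\in\cA_v$,
\begin{equation}\label{eq:par}
|\psi|_v\le g,\qquad \psi\cdot\Gamma\psi\le\gamma|\psi|_v,\qquad \delta\cdot(e_v-R^T\psi)\le\kappa\delta_v .
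\end{equation}
\end{definition}

Taking $\psi=e_b$ and $\psi=0$ shows that $g,\kappa\ge1$. In the two models of Corollaries \ref{cor:GJN} and \ref{cor:FJ}, $g$ is the mean number of visits to $v$ starting from $v$, $\gamma$ measures the variability of the primitives, and $\kappa$ measures how unequal the loads are.

\subsection{Tail Bounds}
Assumptions \ref{as:open} and \ref{as:stat} are in force throughout. Our first result controls the idleness over a window of any length.

\begin{theorem}\label{thm:idle}
Let $w\in\RR_+^n$, and let $\Sigma,\Delta>0$ satisfy
\begin{equation}\label{eq:parw}
\psi\cdot\Gamma\psi\le\Sigma,\qquad \delta\cdot(w-R^T\psi)\le\Delta,\qquad \psi\in\cA_w .
\end{equation}
Then for all $t,a>0$,
\[
\PP\big(|w\cdot(Y(t)-\delta t)|\ge a\big)\le C\exp\Big(-c\min\Big\{\frac{a^3}{\Sigma\Delta t^2},\frac{a^2}{\Sigma t}\Big\}\Big).
\]
\end{theorem}

For $w=e_v$ one may take $\Sigma=\gamma g$ and $\Delta=\kappa\delta_v$. The output of a server is its potential service minus $Y_v$, so the theorem also bounds the burstiness of that output.

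\begin{theorem}\label{thm:tail}
If $(g,\gamma,\kappa)$ are parameters for server $v$, then
\[
\PP(Q_v(0)>x)\le C\,|\cB_v|\exp\Big(-\frac{c\,\delta_v x}{\gamma\kappa g}\Big),\qquad x\ge0 .
\]
\end{theorem}

\begin{theorem}\label{thm:feedback}
If $(g,\gamma,\kappa)$ are parameters for server $v$ and $\ell=1+\lceil\log_2g\rceil$, then
\[
\PP(Q_v(0)>x)\le C\kappa\ell^2\exp\Big(-\frac{c\,\delta_v x}{\gamma\kappa^3\ell^4}\Big),\qquad x\ge0 .
\]
\end{theorem}

We now specialize to two standard models.

\smallskip
\emph{Generalized Jackson networks.} Each server has one buffer, and $P$ is substochastic with spectral radius less than $1$. Let $\lambda\ge0$ be the external arrival rates, $\alpha=R^{-1}\lambda$ the throughputs, assumed positive, and $\mu>\alpha$ the service rates. Let $c_{a,i}^2$ and $c_{s,i}^2$ be the squared coefficients of variation of the interarrival and service times, and let $p_i$ be the $i$th row of $P$, written as a column. The Brownian model \cite{Reiman,HW} has $\delta=\mu-\alpha$ and
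\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{i=1}^n\Big(\lambda_ic_{a,i}^2\,e_ie_i^T+\alpha_ic_{s,i}^2(e_i-p_i)(e_i-p_i)^T+\alpha_i\big(\diag(p_i)-p_ip_i^T\big)\Big).
\end{equation}
Assumption \ref{as:open} holds with $\zeta=R^{-1}\mathbf 1$. When $\Gamma$ is nonsingular, there is a unique stationary distribution \cite{HW}. Put
\[
\rho_i=\frac{\alpha_i}{\mu_i},\qquad \varepsilon_i=\frac{1-\rho_i}{\rho_i},\qquad \kappa_v=\frac{\max_i\varepsilon_i}{\varepsilon_v},\qquad g_v=\big((I-P)^{-1}\big)_{vv},
\]
and let $\ell_v=1+\lceil\log_2g_v\rceil$ and $\sigma^2=\max_i\max\{1,c_{a,i}^2,c_{s,i}^2\}$.

\begin{coro}\label{cor:GJN}
For every station $v$ and every $x\ge0$,
\[
\PP(Z_v(0)>x)\le C\min\Big\{\exp\Big(-\frac{c\,\varepsilon_vx}{\sigma^2\kappa_vg_v}\Big),\ \kappa_v\ell_v^2\exp\Big(-\frac{c\,\varepsilon_vx}{\sigma^2\kappa_v^3\ell_v^4}\Big)\Big\}.
\]
If $\varepsilon\le\varepsilon_i\le K\varepsilon$ and $g_i\le g$ for all $i$, then
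\begin{equation}\label{eq:max}
\E\max_{v}Z_v(0)\le CKg\,\sigma^2\,\frac{\log(2n)}{\varepsilon}.
\end{equation}
\end{coro}

\emph{Fork--join networks.} Take a directed graph on $\{0,1,\dots,n\}$ in which every edge $(j,i)$ has $j<i$ and every vertex $i\ge1$ has an incoming edge. Vertex $0$ is a source of rate $\lambda$, and vertex $i\ge1$ is a server of rate $\mu_i>\lambda$. The buffers are the edges, $\cB_i$ is the set of edges entering $i$, and $P_{jb}$ is $1$ if $b$ leaves $j$ and $0$ otherwise. Put $\delta_i=\mu_i-\lambda$ and $W_{(j,i)}=\beta_j-\beta_i$, where $\beta_0,\dots,\beta_n$ are independent driftless Brownian motions with variance parameters at most $\sigma^2$; cf.\ \cite{Nguyen}. Assumption \ref{as:open} holds with $\zeta_i=i$. A stationary version is obtained by applying Loynes' construction \cite{Loynes} to the servers $1,\dots,n$ in turn.

\begin{coro}\label{cor:FJ}
In a Brownian fork--join network, for every server $v$ and every $x\ge0$,
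\[
\PP(Q_v(0)>x)\le C\,|\cB_v|\exp\Big(-\frac{c\,\delta_v^2\,x}{\sigma^2\max_i\delta_i}\Big).
\]
If $\varepsilon\le\delta_i\le K\varepsilon$ for all $i$, then $\E\max_vQ_v(0)\le CK\sigma^2\log(2n)/\varepsilon$.
\end{coro}

\begin{remark}
When all the coefficients of variation in \eqref{eq:Gamma} equal $1$, the $Z_v(0)$ are independent exponentials with rates $\varepsilon_v$ \cite{HW}. Hence, for bounded $K$, $g$ and $\sigma$, the decay rate in Corollary \ref{cor:GJN} and the bound \eqref{eq:max} are optimal up to constants. In a fork--join network, $Q_v$ cannot be replaced by the content of a single buffer. If a direct edge from the source joins a long line of servers, then that edge holds at least as much as the whole line.
\end{remark}

\begin{remark}
We do not know whether the factor $\kappa$ in Theorem \ref{thm:tail} or the logarithmic factors in Theorem \ref{thm:feedback} are needed. All our results concern the Brownian models. The proof uses Brownian scaling, and we make no claim of uniformity in $n$ for the discrete networks at a fixed load.
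\end{remark}

\section{A Dual Formula for the Skorokhod Reflection Mapping}\label{sec:dual}

In this section the initial state $z\ge0$ is deterministic and arbitrary.

\subsection{Definition and Characterization}

\begin{definition}
Let $\cK\subseteq\cA_w$ contain $0$. A \emph{$\cK$-schedule on $[0,t]$} is a finite sum
\[
\psi(u)=\sum_l h_l\mathbf 1_{[0,u_l]}(u),\qquad h_l\in\RR_+^{\cB},\quad u_l\in[0,t],
\]
such that $\psi(u)\in\cK$ for all $u\ge0$. Its \emph{value} is $\val(\psi)=-\sum_lh_l\cdot(z+X(u_l))$.
\end{definition}

A schedule is nonincreasing in $u$, and its value is linear in $\psi$. A schedule on $[0,t]$ is also a schedule on any longer interval.

\begin{lemma}\label{lem:dual}
For $w\in\RR_+^n$ and $t\ge0$, $w\cdot Y(t)$ is the supremum of $\val(\psi)$ over all $\cA_w$-schedules on $[0,t]$.
\end{lemma}

\begin{proof}
Since $Z\ge0$ and $Y$ is nondecreasing, every schedule satisfies
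\[
\val(\psi)\le\sum_lh_l\cdot RY(u_l)=\int_0^t(R^T\psi(u))\cdot dY(u)\le w\cdot Y(t).
\]
For the converse, let $Y^m$ be the iterates of Lemma \ref{lem:wellposed}, which converge to $Y$. We claim that for all $m,i,t$, the number $Y_i^m(t)$ is the value of an $\cA_i$-schedule on $[0,t]$. Whenever it is zero, and in particular for $m=0$, take $\psi=0$. If $Y_i^{m+1}(t)>0$, there are $u\le t$ and $b\in\cB_i$ with
\[
Y^{m+1}_i(t)=-z_b-X_b(u)+\sum_jP_{jb}Y_j^m(u).
\]
By induction, $Y_j^m(u)=\val(\psi^j)$ for an $\cA_j$-schedule $\psi^j$ on $[0,u]$. Then $\psi=e_b\mathbf 1_{[0,u]}+\sum_jP_{jb}\psi^j$ has value $Y_i^{m+1}(t)$ and vanishes after $u$. On $[0,u]$,
\[
R^T\psi\le e_i-\sum_jP_{jb}e_j+\sum_jP_{jb}e_j=e_i .
\]
This proves the claim. Adding these schedules with weights $w_i$ gives an $\cA_w$-schedule of value $w\cdot Y^m(t)$. Now let $m\to\infty$.
\end{proof}

\subsection{Convexity and Concentration Properties}
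Now let $X$ be given by \eqref{eq:X}, and let $\Sigma,\Delta$ satisfy \eqref{eq:parw}. Taking $\psi=0$ there gives $\Delta\ge w\cdot\delta$. For a schedule on $[0,t]$ we have
\begin{equation}\label{eq:val}
\val(\psi)=N(\psi)+D(\psi)-z\cdot\psi(0),
\end{equation}
where
\[
N(\psi)=-\int_0^t\psi(u)\cdot dW(u),\qquad D(\psi)=\int_0^t\delta\cdot R^T\psi(u)\,du .
\]
The variable $N(\psi)$ is centered Gaussian with variance $\int_0^t\psi\cdot\Gamma\psi\,du$. By \eqref{eq:parw} and $R^T\psi\le w$,
\begin{equation}\label{eq:D}
-(\Delta-w\cdot\delta)\,t\le D(\psi)\le(w\cdot\delta)\,t .
\end{equation}
Define
\begin{equation}\label{eq:U}
U(t)=w\cdot Y(t)+(\Delta-w\cdot\delta)t,\qquad U^{\cK}(t)=\sup_\psi\val(\psi)+(\Delta-w\cdot\delta)t,
\end{equation}
where the supremum is over $\cK$-schedules on $[0,t]$. Both processes are nondecreasing. By Lemma \ref{lem:dual}, $0\le U^{\cK}\le U=U^{\cA_w}$.

Since $\cA_w$ is compact, $|N(\psi)|$ is at most a fixed multiple of $\sup_{u\le t}|W(u)|$, so these suprema are integrable. The value is continuous in the $h_l$ and $u_l$, so they may be taken over a countable set of schedules.

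\begin{prop}\label{prop:convex}
Let $F(t)=\E U^{\cK}(t)$.
\begin{enumerate}[label=(\roman*)]
\item The function $q\mapsto F(q^2)$ is convex on $\RR_+$. For $0<s\le t$,
\begin{equation}\label{eq:AB}
F(t+s)-F(t)\ge\Big(1-\frac st\Big)\big(F(t)-F(t-s)\big).
\end{equation}
\item If $\psi\cdot\Gamma\psi\le\Sigma'$ on $\cK$, then for $a,t>0$ and either choice of sign,
\[
\PP\big(\pm(U^{\cK}(t)-F(t))>a\big)\le e^{-a^2/(2\Sigma't)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $q>0$, the map $\psi\mapsto\psi(\cdot/q^2)$ is a bijection from the $\cK$-schedules on $[0,1]$ to those on $[0,q^2]$. By Brownian scaling and \eqref{eq:val},
\[
F(q^2)=\E\sup_{\psi}\Big\{qN(\psi)+q^2\big(D(\psi)+\Delta-w\cdot\delta\big)-z\cdot\psi(0)\Big\},
\]
where $\psi$ ranges over the schedules on $[0,1]$. At $q=0$ both sides vanish. The coefficient of $q^2$ is nonnegative by \eqref{eq:D}. So each expression in braces is convex in $q$, and hence so is $F(q^2)$.

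Comparing adjacent difference quotients gives
\[
F(t+s)-F(t)\ge\frac{\sqrt t+\sqrt{t-s}}{\sqrt{t+s}+\sqrt t}\,\big(F(t)-F(t-s)\big).
\]
The fraction is at least $1-s/t$, because $\sqrt t\ge(1-s/t)\sqrt{t+s}$ and $\sqrt{t-s}\ge(1-s/t)\sqrt t$. As $F$ is nondecreasing, \eqref{eq:AB} follows.

(ii) Each $\val(\psi)$ is Gaussian with variance at most $\Sigma't$. Apply Lemma \ref{lem:gauss}.
\end{proof}

Neither bound involves $z$. We may therefore apply them conditionally on the state of the stationary network, although its distribution is unknown.

\section{Proofs for Tail Bounds}\label{sec:proofs}

We return to the stationary network and define $U(t)$ by \eqref{eq:U} for all $t\in\RR$. By \eqref{eq:SP},
\[
R(Y(t)-\delta t)=Z(t)-Z(0)-W(t).
\]
The matrix $R$ is injective (Lemma \ref{lem:wellposed}) and $Z$ is stationary. Hence
\begin{equation}\label{eq:LLN}
Y(t)/t\to\delta\quad\text{and}\quad U(t)/t\to\Delta\qquad\text{in probability as }t\to\pm\infty .
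\end{equation}

We will use the following elementary fact. For fixed $p>0$ and $C_0$, if a probability is at most $C_0\sum_{j\ge0}2^je^{-y2^{pj}}$, then it is at most $C_1e^{-y}$, where $C_1$ depends only on $p$ and $C_0$. For $y\ge1$ this follows by summing, and for $y<1$ it is trivial.

\subsection{Concentration of the Idleness Process}

\begin{lemma}\label{lem:step}
Fix two adjacent intervals of length $s$. Let $r$ and $r'$ be the rates of $U$ on the earlier and the later one. For $\eta\in(0,1)$ and $\nu>0$,
\[
\PP\big(r'<(1-\eta)r-\nu\big)\le3\exp\Big(-\frac{\nu^2\eta s}{64\Sigma}\Big).
\]
\end{lemma}

\begin{proof}
By stationarity we may take the intervals to be $[t-s,t]$ and $[t,t+s]$ with $t=s/\eta$. Condition on $Z(0)$. The variable
\[
s\big(r'-(1-\eta)r\big)=U(t+s)-(2-\eta)U(t)+(1-\eta)U(t-s)
\]
has nonnegative conditional mean by \eqref{eq:AB}. The absolute values of the three coefficients sum to at most $4$. So if this variable is below $-\nu s$, one of the three values of $U$ deviates from its conditional mean by more than $\nu s/4$, in a specified direction. Apply Proposition \ref{prop:convex}(ii), using $t+s\le2s/\eta$.
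\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:idle}]
Put $u=a/t$ and, for $j\ge0$,
\[
\eta_j=\frac{u\wedge\Delta}{28\Delta}\,2^{-j/4},\qquad \nu_j=\frac{u}{14}\,2^{-j/4}.
\]
Since $\sum_j2^{-j/4}<7$, we have $\sum_j\eta_j\le(u\wedge\Delta)/(4\Delta)\le1/4$ and $\sum_j\nu_j\le u/2$.

Let $\cE$ be the event that, for every $j\ge0$, the inequality $r'\ge(1-\eta_j)r-\nu_j$ holds for the two halves of $[0,2^{j+1}t]$ and for the two halves of $[t-2^{j+1}t,t]$. By Lemma \ref{lem:step},
\begin{equation}\label{eq:Ec}
\PP(\cE^c)\le 1\wedge\sum_{j\ge0}6\exp\Big(-\frac{c\,u^2(u\wedge\Delta)t}{\Sigma\Delta}\,2^{j/4}\Big)\le C\exp\Big(-\frac{c\,u^2(u\wedge\Delta)t}{\Sigma\Delta}\Big).
\end{equation}

Work on $\cE$. Consider one of these intervals, and let $m=(r+r')/2$ be the rate of $U$ on it. Since $r'\ge0$, we have $r\le2m$, and so $r-r'\le2\eta_jm+\nu_j$. Therefore
\[
r\le(1+\eta_j)m+\nu_j/2,\qquad r'\ge(1-\eta_j)m-\nu_j/2 .
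\]
Let $m_j^+$ and $m_j^-$ be the rates of $U$ on $[0,2^jt]$ and on $[t-2^jt,t]$. Then
\[
m_j^+\le(1+\eta_j)m_{j+1}^++\nu_j/2,\qquad m_j^-\ge(1-\eta_j)m_{j+1}^--\nu_j/2 .
\]
By \eqref{eq:LLN}, $m_j^\pm\to\Delta$ almost surely along a subsequence. Also $m_0^+=m_0^-=U(t)/t$. We iterate the two inequalities and use $e^y\le1+2y$ for $0\le y\le1/4$. Almost surely on $\cE$,
\begin{align*}
\frac{U(t)}t&\le\Big(1+2\sum_j\eta_j\Big)\Big(\Delta+\frac u4\Big)\le\Delta+\frac{7u}8,\\
\frac{U(t)}t&\ge\Big(1-\sum_j\eta_j\Big)\Delta-\frac u4\ge\Delta-\frac u2 .
\end{align*}
Since $U(t)-\Delta t=w\cdot(Y(t)-\delta t)$, the theorem follows from \eqref{eq:Ec}.
\end{proof}

We also need a maximal form of the lower deviation bound. For $u\ge0$, let
\begin{equation}\label{eq:S}
S_w(u)=w\cdot\big(\delta u-Y(0)+Y(-u)\big)
\end{equation}
be the \emph{shortfall} of idleness on $[-u,0]$. The shortfall on any other interval is defined in the same way.

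\begin{lemma}\label{lem:max}
Under \eqref{eq:parw}, for $a,t>0$,
\[
\PP\Big(\sup_{0\le u\le t}S_w(u)\ge a\Big)\le C\exp\Big(-\frac{c\,a^3}{\Sigma\Delta t^2}\Big).
\]
\end{lemma}

\begin{proof}
The shortfall on an interval of length $s$ never exceeds $(w\cdot\delta)s\le\Delta s$. So by Theorem \ref{thm:idle}, for every $a'>0$, it is at least $a'$ with probability at most $C\exp(-c(a')^3/(\Sigma\Delta s^2))$.

For $l\ge0$, divide $[-t,0]$ into $2^l$ equal intervals. Suppose that, for every $l$, each of them has shortfall less than $2^{-l/2}a/4$. When $u/t$ is a dyadic rational, $[-u,0]$ can be partitioned into such intervals with at most one from each level. Shortfalls add and $S_w$ is continuous, so
\[
\sup_{u\le t}S_w(u)\le\frac a4\sum_{l\ge0}2^{-l/2}<a .
\]
The supposition fails with probability at most $C\sum_l2^l\exp\big(-c\,2^{l/2}a^3/(\Sigma\Delta t^2)\big)$, which gives the claim.
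\end{proof}

\subsection{Exponential Tail of the Queue}
In this subsection and the next we replace $Z(t)$ by $(\delta_v/\gamma)Z(\gamma t/\delta_v^2)$, and likewise $Y$ and $W$. This replaces $\delta$ by $\delta/\delta_v$ and $\Gamma$ by $\Gamma/\gamma$, and leaves $g$ and $\kappa$ unchanged. We may thus assume
\begin{equation}\label{eq:norm}
\delta_v=\gamma=1 .
\end{equation}
In particular $\Gamma_{bb}\le1$ for $b\in\cB_v$.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $x>0$. For $b\in\cB_v$ put $w^b=(P_{ib})_{i\le n}$, so that $R^Te_b=e_v-w^b$. If $\psi\in\cA_{w^b}$, then $e_b+\psi\in\cA_v$ and $w^b-R^T\psi=e_v-R^T(e_b+\psi)$. By \eqref{eq:par} and the triangle inequality for the seminorm $(\psi\cdot\Gamma\psi)^{1/2}$, condition \eqref{eq:parw} holds for $w^b$ with $\Sigma=4g$ and $\Delta=\kappa$.

By \eqref{eq:LLN}, $Y_v$ is almost surely not constant on $(-\infty,0]$. Hence $Q_v$ has a last zero $-T$ in $(-\infty,0]$. Some buffer $b\in\cB_v$ is empty at time $-T$, and $Y_v$ is constant on $[-T,0]$. By \eqref{eq:SP} and \eqref{eq:X},
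\[
Q_v(0)\le Z_b(0)=W_b(0)-W_b(-T)+S_{w^b}(T)-T .
\]
So $Q_v(0)>x$ implies that, for some $b\in\cB_v$ and some $u\ge0$,
\[
W_b(0)-W_b(-u)\ge\frac{x+u}2\qquad\text{or}\qquad S_{w^b}(u)\ge\frac{x+u}2 .
\]
Fix $b$. By the formula for the maximum of a Brownian motion with negative drift, the first event has probability at most $e^{-x/2}$. The second implies that $\sup_{u\le2^lx}S_{w^b}(u)\ge2^lx/4$ for some $l\ge0$. By Lemma \ref{lem:max} its probability is at most $C\sum_l\exp(-c2^lx/(g\kappa))$, and hence at most $C\exp(-cx/(g\kappa))$. A union bound over $b$ completes the proof.
\end{proof}

\subsection{Networks with Strong Feedback}

\begin{proof}[Proof of Theorem \ref{thm:feedback}]
Assume \eqref{eq:norm}. Take $w=e_v$, $\Sigma=g$ and $\Delta=\kappa$, so that $U(t)=Y_v(t)+(\kappa-1)t$. Put $J=\ell-1$ and $M=2\lceil48\kappa\ell\rceil$. It suffices to show that for all $V>0$,
\begin{equation}\label{eq:goal}
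\PP(Q_v(0)>125\kappa V)\le C\ell M\exp\Big(-\frac{cV}{\ell^2M^2}\Big).
\end{equation}
We will use that for $\varphi\in\cA_v$ and $t\le0$,
\begin{equation}\label{eq:test}
|\varphi|_v\,Q_v(0)\le\varphi\cdot Z(0)\le\varphi\cdot Z(t)+\varphi\cdot(W(0)-W(t))+U(0)-U(t).
\end{equation}
This follows from \eqref{eq:SP}, because $R^T\varphi\le e_v$ and $-\delta\cdot R^T\varphi\le\kappa-1$.

For $0\le j\le J$ set
\[
\tau_j=2^jV,\qquad s_j=\frac{\tau_j}M,\qquad \theta_j=\frac14+\frac{J-j}{4\ell}\le\frac12 .
\]
Let $\cH_j$ be the event that the rate of $U$ lies within $\theta_j$ of $\kappa$ on each of the $2M$ intervals $[is_j,(i+1)s_j]$, $-M\le i<M$. These intervals cover $[-\tau_j,\tau_j]$.

\smallskip
\emph{Step 1: the largest scale.} Since $s_J\ge gV/M$, Theorem \ref{thm:idle} gives
\begin{equation}\label{eq:top}
\PP(\cH_J^c)\le CM\exp\big(-cV/(\kappa M)\big).
\end{equation}

In Steps 2--4 we fix $0\le j<J$ and prove that
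\begin{equation}\label{eq:induct}
\PP\big(\cH_{j+1}\cap\cH_j^c\cap\{Q_v(0)>125\kappa V\}\big)\le CM\exp\big(-cV/(\ell^2M^2)\big).
\end{equation}
Write $\tau=\tau_j$, $s=s_j$ and $G=2^j=\tau/V$, and condition on $z=Z(-2\tau)$. On $\cH_{j+1}$, the increment of $U$ is at most $3\kappa\tau$ on each of $[-2\tau,0]$ and $[0,2\tau]$. Call $z$ \emph{light} if there is $\varphi\in\cA_v$ with
\[
|\varphi|_v=G\qquad\text{and}\qquad z\cdot\varphi\le121\kappa\tau .
\]

\smallskip
\emph{Step 2: light states.} Suppose $z$ is light, and fix such a $\varphi$. The variable $\varphi\cdot(W(0)-W(-2\tau))$ is centered Gaussian with variance at most $2G\tau$. It exceeds $\tau$ with probability at most $e^{-V/4}$. If it does not, and $\cH_{j+1}$ holds, then \eqref{eq:test} gives
\[
GQ_v(0)\le121\kappa\tau+\tau+3\kappa\tau\le125\kappa\tau,
\]
that is, $Q_v(0)\le125\kappa V$. So for light $z$, the event in \eqref{eq:induct} has conditional probability at most $e^{-V/4}$.

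\smallskip
\emph{Step 3: truncation for the other states.} Suppose $z$ is not light. We apply Section \ref{sec:dual} to the network restarted at time $-2\tau$, with
\[
\cK=\{\psi\in\cA_v:|\psi|_v\le G\}.
\]
On $\cK$ we have $\psi\cdot\Gamma\psi\le G$. Put $H=400\tau/121$ and
\[
\Phi=\sup\Big\{\tfrac{11}{10}N(\psi)-z\cdot\psi(0):\ \psi\text{ is a $\cK$-schedule on }[0,H]\Big\}.
\]
Since $(11/10)^2H=4\tau$, Brownian scaling shows that $\Phi$ has the same law as the supremum of $N(\psi)-z\cdot\psi(0)$ over $\cK$-schedules on $[0,4\tau]$. By \eqref{eq:D}, it follows that $\E\Phi\le F(4\tau)$, where $F=\E U^{\cK}$.

Let $a=s/(64\ell)$. Let $\cE$ be the event that $\Phi$ and the variables $U^{\cK}(is)$, $1\le i\le4M$, all lie within $a$ of their means. Each is a supremum of Gaussian variables with variance at most $4G\tau$. Since $s^2/(G\tau)=V/M^2$, Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:E2}
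\PP(\cE^c)\le2(4M+1)e^{-a^2/(8G\tau)}\le CM\exp\big(-cV/(\ell^2M^2)\big).
\end{equation}
On $\cE\cap\cH_{j+1}$,
\[
\Phi\le F(4\tau)+a\le U^{\cK}(4\tau)+2a\le U(2\tau)-U(-2\tau)+2a\le7\kappa\tau .
\]

We claim that on this event
\begin{equation}\label{eq:notrunc}
U^{\cK}(t)=U(t-2\tau)-U(-2\tau),\qquad 0\le t\le H .
\end{equation}
Let $\psi'$ be an $\cA_v$-schedule on $[0,H]$ that is not a $\cK$-schedule. Schedules are nonincreasing, so $|\psi'(0)|_v>G$. Then $\psi=G\psi'/|\psi'(0)|_v$ is a $\cK$-schedule with $|\psi(0)|_v=G$. As $z$ is not light, $z\cdot\psi(0)>121\kappa\tau$. By \eqref{eq:val}, \eqref{eq:D} and the definition of $\Phi$,
\[
\val(\psi)\le\tfrac{10}{11}\big(\Phi+z\cdot\psi(0)\big)+H-z\cdot\psi(0)<7\kappa\tau+4\tau-11\kappa\tau\le0 .
\]
Hence $\val(\psi')<0$. The zero schedule has value $0$, so $\psi'$ can be omitted from the supremum in Lemma \ref{lem:dual}. This proves \eqref{eq:notrunc}.

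\smallskip
\emph{Step 4: halving the window.} We remain on $\cE\cap\cH_{j+1}$, with $z$ not light. Let $r_i$ be the rate of $U$ on $[is,(i+1)s]$, and let $m_p=(r_{2p}+r_{2p+1})/2$. The event $\cH_{j+1}$ says that $|m_p-\kappa|\le\theta_{j+1}$ for $-M\le p<M$. In particular $0\le r_i\le3\kappa$ for $-2M\le i<2M$.

Take $-M-2\le i\le M$ and $t=2\tau+(i+1)s$. Then $t\ge\tau/2$ and $t+s\le3\tau+2s\le H$. By \eqref{eq:notrunc}, \eqref{eq:AB} and the definition of $\cE$,
\[
r_{i+1}\ge\Big(1-\frac2M\Big)r_i-\frac{4a}s\ge r_i-\frac{6\kappa}M-\frac1{16\ell}\ge r_i-d,\qquad d:=\frac1{8\ell}.
\]
For $-M/2\le p<M/2$ this yields
\[
m_{p-1}-\tfrac32d\le r_{2p}\le m_p+\tfrac12d,\qquad m_p-\tfrac12d\le r_{2p+1}\le m_{p+1}+\tfrac32d .
\]
Since $\theta_{j+1}+\frac32d\le\theta_j$, the event $\cH_j$ holds. Together with \eqref{eq:E2} and Step 2, this proves \eqref{eq:induct}.

\smallskip
\emph{Step 5: the smallest scale.} On $\cH_0$ the rate of $Y_v$ on $[-s_0,0]$ is at least $1/2$, so $Q_v$ has a zero in this interval. Let $T$ be the first zero of $Q_v$ in $[-s_0,\infty)$, and let $b$ be the first buffer of $\cB_v$, in a fixed order, that is empty at time $T$. On $\cH_0$, \eqref{eq:test} with $\varphi=e_b$ gives
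\[
Q_v(0)\le W_b(0)-W_b(T)+2\kappa s_0 .
\]
By the strong Markov property, the event $\{T\le0,\ W_b(0)-W_b(T)>V\}$ has probability at most $e^{-V^2/(2s_0)}$. Since $s_0\le V$,
\begin{equation}\label{eq:bottom}
\PP\big(\cH_0\cap\{Q_v(0)>125\kappa V\}\big)\le e^{-V/2}.
\end{equation}

Finally, either $\cH_J$ fails, or $\cH_{j+1}\cap\cH_j^c$ holds for some $j<J$, or $\cH_0$ holds. Adding \eqref{eq:top}, \eqref{eq:induct} and \eqref{eq:bottom} gives \eqref{eq:goal}.
\end{proof}

\subsection{Completing the Proofs of Corollaries \ref{cor:GJN} and \ref{cor:FJ}}

\begin{proof}[Proof of Corollary \ref{cor:GJN}]
Let $\psi\in\cA_v$ and put $k=e_v-(I-P)\psi\ge0$. Since $(I-P)^{-1}$ has nonnegative entries, $\psi\le(I-P)^{-1}e_v$, and so $\psi_v\le g_v$.

Each matrix in the sum \eqref{eq:Gamma} is positive semidefinite. Using $\alpha=\lambda+P^T\alpha$, we get
\begin{align*}
\sigma^{-2}\,\psi\cdot\Gamma\psi
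&\le\sum_i\lambda_i\psi_i^2+\sum_i\alpha_i\Big((\psi_i-(P\psi)_i)^2+\sum_jP_{ij}\psi_j^2-(P\psi)_i^2\Big)\\
&=2\sum_i\alpha_i\psi_i\big(\psi_i-(P\psi)_i\big)\le2\alpha_v\psi_v .
\end{align*}
Next, $\alpha\cdot k=\alpha_v-\lambda\cdot\psi\le\alpha_v$ and $\delta_i=\varepsilon_i\alpha_i$. Hence $\delta\cdot k\le\alpha_v\max_i\varepsilon_i=\kappa_v\delta_v$.

Thus $(g_v,2\sigma^2\alpha_v,\kappa_v)$ are parameters for $v$, and Theorems \ref{thm:tail} and \ref{thm:feedback} give the tail bound. Under the hypotheses of \eqref{eq:max} we have $\varepsilon_v/\kappa_v\ge\varepsilon/K$. So \eqref{eq:max} follows by integrating
\[
\PP\Big(\max_vZ_v(0)>x\Big)\le1\wedge Cn\,e^{-c\varepsilon x/(Kg\sigma^2)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FJ}]
Regard $\psi\in\cA_v$ as a flow on the edges. Then $(R^T\psi)_i$ is the inflow minus the outflow at $i$. The sum of these numbers over $i\ge v$ is at most $1$. It also equals the total flow from $\{0,\dots,v-1\}$ to $\{v,\dots,n\}$, which includes the inflow at $v$. Hence $|\psi|_v\le1$.

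Let $k=e_v-R^T\psi\ge0$, and let $k_0\ge0$ be the outflow at the source. Summing over $i\ge1$ gives $\sum_{i=0}^nk_i=1$. Therefore $\delta\cdot k\le\max_i\delta_i$. Moreover
\[
\psi\cdot W=\sum_{i=0}^nk_i\beta_i-\beta_v,
\]
so that $\psi\cdot\Gamma\psi\le2\sigma^2(1-k_v)^2$. Since $0\le1-k_v=(R^T\psi)_v\le|\psi|_v\le1$, we get $\psi\cdot\Gamma\psi\le2\sigma^2|\psi|_v$.

Thus $(1,2\sigma^2,\max_i\delta_i/\delta_v)$ are parameters for $v$, and Theorem \ref{thm:tail} applies. The bound on the maximum follows as before, using $|\cB_v|\le n$.
\end{proof}

\appendix
\section{Supporting Lemmas and Proofs}\label{sec:app}

\subsection{Well-Posedness of the Skorokhod Problem}
The following is the contraction argument of \cite{HR}, with a maximum over buffers added.

\begin{lemma}\label{lem:wellposed}
Under Assumption \ref{as:open}, the matrix $R$ is injective and the Skorokhod problem has a unique solution. Its regulator $Y$ is the locally uniform limit of the iterates $Y^0=0$, $Y^{m+1}=\pi(Y^m)$, where
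\[
\pi(Y)_i(t)=\max_{0\le u\le t}\ \max_{b\in\cB_i}\Big[\sum_jP_{jb}Y_j(u)-z_b-X_b(u)\Big]^+ .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:SP}, $Q_i=Y_i+\min_{b\in\cB_i}\big(z_b+X_b-\sum_jP_{jb}Y_j\big)$. The one-dimensional Skorokhod lemma then shows that a continuous $Y$ with $Y(0)=0$ gives a solution if and only if $Y=\pi(Y)$. By Assumption \ref{as:open},
\[
\vartheta:=\max_i\max_{b\in\cB_i}\frac1{\zeta_i}\sum_jP_{jb}\zeta_j<1 .
\]
On continuous paths on $[0,t]$ that start at $0$, the map $\pi$ is a $\vartheta$-contraction for the norm $\max_i\sup_{u\le t}|Y_i(u)|/\zeta_i$. This gives existence, uniqueness and convergence of the iterates. If $Ry=0$, then $\max_i|y_i|/\zeta_i\le\vartheta\max_i|y_i|/\zeta_i$, so $y=0$.
\end{proof}

\subsection{Suprema of Gaussian Variables}

\begin{lemma}\label{lem:gauss}
Let $S$ be the supremum of countably many jointly Gaussian variables with arbitrary means and with variances at most $\Lambda$. If $S$ is integrable, then $\PP(\pm(S-\E S)>a)\le e^{-a^2/(2\Lambda)}$ for $a>0$ and either choice of sign.
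\end{lemma}

\begin{proof}
An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $a$ with probability at most $e^{-a^2/(2L^2)}$ \cite[Theorem 5.6]{BLM}. The maximum $S_m$ of the first $m$ variables is such a function with $L=\sqrt\Lambda$, and so is $-S_m$. Let $m\to\infty$, using $S_m\uparrow S$ and $\E S_m\uparrow\E S$.
\end{proof}

\end{document}
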